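\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb Z_{\ge0}}
\newcommand{\A}{\mathcal A}
\newcommand{\n}{\mathfrak n}
\newcommand{\chr}{\operatorname{ch}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hgt}{\operatorname{ht}}

\title{Atomic Decompositions of Affine Lie Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathfrak g$ be an affine Kac--Moody algebra, twisted or untwisted. The
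character of an integrable module $V(\lambda)$ has a unique expansion
\[
 \chr V(\lambda)=\sum_\mu a(\mu,\lambda)\Theta_\mu ,
\]
where $\Theta_\mu$ lists each weight of $V(\mu)$ once. The integers
$a(\mu,\lambda)$ are the values at $q=1$ of the atomic polynomials attached to
the affine Kostka--Foulkes polynomials. We determine every $\lambda$ for which
these integers are all nonnegative, and we show that in that case the
polynomials have nonnegative coefficients too.

If the Dynkin diagram has no branch vertex, positivity holds for every
$\lambda$. Otherwise it holds below an explicit threshold level and fails above
it, and a congruence decides the threshold level itself. In type $E_8^{(1)}$,
for instance, it holds exactly at levels $1$ through $5$.

We also determine the sign of $a(\mu,\lambda)$ for all but finitely many pairs
at each level, up to translation by the null root. It is the sign of an explicit
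number that depends on $\mu$ alone. This number is not determined by the labels
of $\mu$ on the $D_4$ neighbourhood of the branch vertex.
\end{abstract}

\section{Introduction}

An atomic decomposition writes a character as a sum of multiplicity-free
layers, each of which is the set of weights of an irreducible module. Lascoux
\cite{Las} found such a decomposition in type $A$, together with a $q$-analogue
for Kostka--Foulkes polynomials; see also \cite{Shi,PS}. Lecouvey and Lenart
\cite{LL} posed the problem for all finite root systems, and the $q$-analogue
was established in types $C_2$ and $G_2$ in \cite{PT,MPR}. At $q=1$, Hindi and
Sch\"utzer \cite{HS} proved that all irreducible characters of a simple Lie
algebra have atomic decompositions exactly when its Dynkin diagram is a path.
For affine Lie algebras the problem was a stated motivation for Roy's study of
the dominant-weight poset \cite{Roy}. Here we solve it in all affine types,
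module by module, both at $q=1$ and in graded form.

Let $\mathfrak g$ be an affine Kac--Moody algebra with vertex set
$I=\{0,\dots,\ell\}$, simple roots $\alpha_i$, fundamental weights $\omega_i$,
root lattice $Q$, positive roots $\Phi^+$, null root $\delta$ and Weyl group
$W$. The names of the types, the numbering in the classical types and the
invariant form are those of \cite{Kac}. Thus $(\nu,\delta)$ is the level of
$\nu$. Put
\[
 \nu_i=\langle\nu,\alpha_i^\vee\rangle,\qquad
 p_{ij}=-\langle\alpha_j,\alpha_i^\vee\rangle\quad(i\ne j),\qquad
 N(\nu)=\tfrac12(\nu,\nu).
\]
A \emph{weight} is always real, integral and of positive level. Its
\emph{class} is its coset modulo $Q+\mathbb R\delta$. We write $\mu\le\lambda$
when $\lambda-\mu$ is a sum of simple roots.

For dominant $\lambda$, let $V(\lambda)$ be the irreducible highest-weight
module, let $m(\nu,\lambda)=\dim V(\lambda)_\nu$, and let $\Theta_\lambda$ be
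the sum of $e^\nu$ over the set of weights of $V(\lambda)$. A dominant $\mu$
occurs in $V(\lambda)$ if and only if $\mu\le\lambda$
\cite[Proposition~12.5]{Kac}. The affine Kostka--Foulkes polynomials
\cite{Vis,Slo} are the coefficients in
\[
 \sum_\nu m_q(\nu,\lambda)e^\nu
 =\chr V(\lambda)\prod_{\alpha\in\Phi^+}
   \Bigl(\frac{1-e^{-\alpha}}{1-qe^{-\alpha}}\Bigr)^{\operatorname{mult}\alpha}.
\]
Following \cite{LL}, define the \emph{atomic polynomials} by
\begin{equation}\label{eq:def}
 m_q(\mu,\lambda)=\sum_{\mu\le\eta\le\lambda}
   q^{\hgt(\eta-\mu)}\,a_q(\eta,\lambda),
\end{equation}
where $\mu$ and $\eta$ are dominant, and set $a_q(\mu,\lambda)=0$ for
$\mu\nleq\lambda$. The \emph{atomic numbers} $a(\mu,\lambda)=a_1(\mu,\lambda)$
are then the coefficients of $\chr V(\lambda)$ in the $\Theta_\mu$. We call
$\lambda$ \emph{atomic} if all $a(\mu,\lambda)$ are nonnegative, and
\emph{$q$-atomic} if all $a_q(\mu,\lambda)$ lie in $\N[q]$.

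A \emph{branch vertex} is a vertex $c$ with at least three neighbours. For such
a vertex put $p_c=\max_jp_{cj}$. We call a dominant weight $\mu$ \emph{forked}
if
\begin{equation}\label{eq:forked}
 p_c\le\mu_c\le\sum_{j\ne c}p_{cj}-2
 \qquad\text{for some branch vertex }c.
\end{equation}
This says that $\mu_c=1$, with two exceptions: in $D_4^{(1)}$ it says that
$\mu_c\in\{1,2\}$, and in $A_5^{(2)}$ that $\mu_c=2$.

Our first result, Theorem~\ref{thm:positive}, is that
\[
 a_q(\mu,\lambda)\in\N[q]\qquad
 \text{for every $\lambda$, whenever $\mu$ is not forked.}
\]
The polynomial is the Hilbert series of a canonical quotient of the graded
weight space. The quotient involves no choice of order or orientation; compare
\cite[Question~7.8]{HS}. It follows that every dominant weight is $q$-atomic in
the types
\begin{equation}\label{eq:list}
 A_n^{(1)},\quad C_n^{(1)},\quad F_4^{(1)},\quad G_2^{(1)},\quad
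 A_{2n}^{(2)},\quad D_{n+1}^{(2)},\quad E_6^{(2)},\quad D_4^{(3)}.
\end{equation}

The second result, Theorem~\ref{thm:class}, treats the remaining types
completely. Let $k_0$ be the level of $p_c\omega_c$, which is the same for every
branch vertex $c$:
\[
\begin{array}{c|c|c|c|c}
 \text{type}& B_n^{(1)},\ D_n^{(1)},\ A_{2n-1}^{(2)}\ (n\ge4);\ B_3^{(1)}
  &E_6^{(1)}&E_7^{(1)},\ A_5^{(2)}&E_8^{(1)}\\ \hline
 k_0&2&3&4&6
\end{array}
\]
A dominant weight of level $k$ is atomic if and only if it is $q$-atomic. This
happens exactly when $k<k_0$, or when $k=k_0$ and its class contains no
$p_c\omega_c$. Every other module has infinitely many negative atomic numbers.

The third result concerns individual coefficients. In finite type, a necessary
and sufficient criterion for $a(\mu,\lambda)<0$ is left open in \cite{HS}, even
for $D_4$. In affine type there is a criterion with finitely many exceptions at
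each level. We attach to $\mu$ a nonzero number $\gamma_\mu$ and an integer
$e_\mu\ge0$, both computed from a sum of at most $2^{|I|}$ exponentials.
Theorem~\ref{thm:sign} states that, for dominant $\mu\in\lambda+Q$,
\[
 \frac{a(\mu-n\delta,\lambda)}{m(\mu-n\delta,\lambda)}
 \sim\gamma_\mu\,(C_\lambda/\sqrt n)^{e_\mu}\qquad(n\to\infty),
\]
with $C_\lambda>0$. The eventual sign therefore does not depend on $\lambda$.
It does depend on labels far from the fork. For a family of weights in
$E_6^{(1)}$ whose three end labels are $y_1,y_2,y_3$, it is governed by the
cubic $2+y_1+y_2+y_3-y_1y_2y_3$ (Example~\ref{ex:E6}). So the affine analogue
of the locality question \cite[Question~6.12]{HS} has a negative answer.

The starting point of the proofs is taken from \cite{HS}: inversion over the
covers of $\mu$, the disjointness of their supports, and stabilization by
reflections at the label $-1$. That paper then eliminates one vertex at a time
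along a path. This procedure ignores the grading, does not apply to cycles, and
needs every stabilization to be a product of reflections, which fails in
$C_2^{(1)}$. We replace it by a Koszul complex in Lie algebra cohomology. The
cohomological approach to $m_q$ is that of Brylinski and Broer \cite{Bry,Bro},
and we use Slofstra's affine vanishing theorem \cite{Slo}. The asymptotic law
rests on the modularity of string functions, due to Kac and Peterson \cite{KP}.

Section~\ref{sec:poset} sets up the poset and the crown formula.
Section~\ref{sec:tame} shows that stabilization behaves well when $\mu$ is not
forked. Positivity is proved in Section~\ref{sec:koszul}, the asymptotic law in
Section~\ref{sec:sign}, and the classification in Section~\ref{sec:forks}.

\section{The dominant-weight poset at positive level}\label{sec:poset}

This section adapts \cite[Sections~2 and~5]{HS} to affine weights. For the
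lattice structure see also \cite{Ste,Roy}.

\subsection{Dominant stabilization}

A weight $x$ has positive level, so it is $W$-conjugate to a dominant weight,
and that weight lies above $x$. The coordinatewise minimum, in simple-root
coordinates, of two dominant weights in $x+Q$ is again dominant. Hence $x$ has
a least dominant majorant $\widehat x$.

Suppose $x_i<0$. If $\eta=x+\sum_jn_j\alpha_j\ge x$ is dominant, then
$0\le\eta_i\le x_i+2n_i$, so $n_i\ge1$. Therefore
\begin{equation}\label{eq:step}
 \widehat{x+\alpha_i}=\widehat x,\qquad
 N(x)-N(x+\alpha_i)=-\tfrac12(\alpha_i,\alpha_i)(x_i+1)\ge0 .
\end{equation}
We call $x\mapsto x+\alpha_i$ a \emph{step}. Every maximal sequence of steps
from $x$ ends at $\widehat x$. Define the \emph{defect}
\[
 d(x)=N(x)-N(\widehat x)\ge0,
\]
and call $x$ \emph{tame} if $d(x)=0$. By \eqref{eq:step}, $x$ is tame exactly
when all the steps are taken at the label $-1$. The next criterion is familiar
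from the numbers game with a cutoff \cite{GS}.

\begin{lemma}\label{lem:cutoff}
Let $\supp(\widehat x-x)\subseteq J\subseteq I$. If
$\langle x,\alpha^\vee\rangle\ge-1$ for every positive real root $\alpha$
supported on $J$, then $x$ is tame.
\end{lemma}

\begin{proof}
If $x_i<0$, then $i\in J$ and $x_i=-1$, so $x+\alpha_i=s_ix$. The reflection
$s_i$ permutes the positive real roots supported on $J$ other than $\alpha_i$.
Thus $s_ix$ satisfies the hypothesis again, and we conclude by induction on
$\hgt(\widehat x-x)$.
\end{proof}

\subsection{Atoms and the crown formula}

Fix a dominant weight $\mu$. Let $\A_\mu$ be the set of $\beta$ such that
$\mu+\beta$ covers $\mu$ among dominant weights. We call these $\beta$ the
\emph{atoms} at $\mu$, and their supports the \emph{blocks}. If
$j\in\supp\beta$, then $\mu<\widehat{\mu+\alpha_j}\le\mu+\beta$, so
$\mu+\beta=\widehat{\mu+\alpha_j}$. Distinct blocks are therefore disjoint.
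Hence $(\beta,\beta')\le0$ for distinct atoms, with equality exactly when no
edge joins their blocks.

A weight between $\mu$ and $\mu+\beta$ automatically has nonnegative labels
outside $\supp\beta$. So a cover with proper support is the same thing as a
cover in the finite root system on that support. When $|I|\ge4$, no subdiagram
has type $G_2$, and Stembridge's theorem \cite[Theorem~2.8]{Ste} gives the
following.

\begin{lemma}\label{lem:atoms}
Let $|I|\ge4$.
\begin{enumerate}
\item[(i)] If $|\A_\mu|\ge2$, then each block $K$ is a proper connected
subdiagram, and its atom is the highest short root $\beta_K$ of $K$. In
particular $\langle\beta_K,\alpha_j^\vee\rangle\ge0$ and
$|\beta_K|\le|\alpha_j|$ for all $j\in K$.
\item[(ii)] Conversely, let $K$ be proper and connected, with $\mu+\beta_K$
dominant. Then $\beta_K$ is an atom if $|K|=1$, or if $\mu$ vanishes on $K$, or
if $K$ has type $B$ and the only nonzero label of $\mu$ on $K$ is a $1$ at the
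short simple root.
\end{enumerate}
\end{lemma}

For $S\subseteq\A_\mu$ put $x_S=\mu+\sum_{\beta\in S}\beta$.

\begin{proposition}\label{prop:crown}
For dominant $\lambda$ and $\mu\in\lambda+Q$ dominant,
\begin{equation}\label{eq:crown}
 a_q(\mu,\lambda)=\sum_{S\subseteq\A_\mu}(-1)^{|S|}\,
  q^{\hgt(\widehat{x_S}-\mu)}\,m_q(\widehat{x_S},\lambda).
\end{equation}
\end{proposition}

\begin{proof}
Substitute \eqref{eq:def} on the right. For dominant $\eta\ge\mu$, the term
$q^{\hgt(\eta-\mu)}a_q(\eta,\lambda)$ appears with coefficient
$\sum(-1)^{|S|}$, summed over the $S$ with $\widehat{x_S}\le\eta$. Since the
blocks are disjoint, these $S$ are the subsets of
$\{\beta\in\A_\mu:\mu+\beta\le\eta\}$. That set is empty only for $\eta=\mu$.
\end{proof}

\section{Crowns away from the forks}\label{sec:tame}

A failure of tameness produces a small Dynkin diagram made of real roots.
Semidefiniteness of the form on $Q$ leaves only five possibilities.

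\begin{lemma}\label{lem:star}
Let $|I|\ge4$ and $S\subseteq\A_\mu$. Suppose that $\alpha$ is a positive real
root with $\langle x_S,\alpha^\vee\rangle\le-2$. Put
\[
 n=\langle\mu,\alpha^\vee\rangle,\qquad
 r_\beta=-\langle\beta,\alpha^\vee\rangle,\qquad
 T=\{\beta\in S:r_\beta>0\}.
\]
Then
\begin{equation}\label{eq:star}
 \max_{\beta\in T}r_\beta\le n\le\sum_{\beta\in T}r_\beta-2 .
\end{equation}
The atoms in $T$ are pairwise orthogonal, and $T\cup\{\alpha\}$ has one of the
following Dynkin diagrams, with centre $\alpha$:
\[
\begin{array}{c|ccccc}
 \text{diagram}&D_4&B_3^{(1)}&D_4^{(1)}&A_5^{(2)}&C_2^{(1)}\\ \hline
 (r_\beta)&(1,1,1)&(1,1,1)&(1,1,1,1)&(1,1,2)&(2,2)
\end{array}
\]
If $r_\beta=2$, then $|\beta|^2=2|\alpha|^2$. In the last three cases
$2\alpha+\sum_{\beta\in T}\beta$ is a positive multiple of $\delta$.
\end{lemma}

\begin{proof}
The first inequality holds because each $\mu+\beta$ is dominant. The second
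holds because
$\langle x_T,\alpha^\vee\rangle\le\langle x_S,\alpha^\vee\rangle\le-2$. In
particular $|T|\ge2$, so the atoms are real roots by Lemma~\ref{lem:atoms}.

The roots in $T\cup\{\alpha\}$ have pairwise nonpositive inner products. Their
Cartan integers therefore form an indecomposable generalized Cartan matrix. Its
symmetrization is a Gram matrix in $Q\otimes\mathbb R$ and so is positive
semidefinite. Hence the matrix has finite or affine type
\cite[Proposition~4.7]{Kac}. The vertex $\alpha$ is joined to all the others,
and $\sum r_\beta-\max r_\beta\ge2$. The tables of diagrams show that only the
five listed cases have these properties. The assertion on lengths is read from
the diagrams. In the last three cases $2\alpha+\sum\beta$ is isotropic, and it
is a sum of positive roots.
\end{proof}

For $|S|=2$ only the case $C_2^{(1)}$ can occur. With Lemma~\ref{lem:cutoff}
this gives:

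\begin{corollary}\label{cor:pairs}
If $|I|\ge4$ and $S$ consists of two atoms, at least one of which has minimal
length among real roots, then $x_S$ is tame.
\end{corollary}

\begin{proposition}\label{prop:tame}
If $\mu$ is not forked, then $x_S$ is tame for every $S\subseteq\A_\mu$ with
$|S|\ge3$.
\end{proposition}

\begin{proof}
If $|I|\le3$, then $|I|=3$ and $S$ consists of the three simple roots. At each
vertex $j$ we have $\mu_j\ge\max_ip_{ji}$, and the smaller of the two numbers
$p_{ji}$ is at most $2$. So the label $\mu_j+2-\sum_ip_{ji}$ of $x_S$ is
nonnegative, and $x_S$ is dominant.

Now let $|I|\ge4$. By Lemma~\ref{lem:cutoff}, it suffices to show that the
situation of Lemma~\ref{lem:star}, for any set of atoms, forces $\mu$ to be
forked. We keep the notation of that lemma.

\smallskip
\emph{Step 1: $\alpha=\alpha_j$ is simple.}
By Lemma~\ref{lem:atoms}(i), the block of each $\beta\in T$ avoids $j$. It
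contains a neighbour $i(\beta)$ of $j$, and $1\le p_{j,i(\beta)}\le r_\beta$.
If $r_\beta=2$, then $|\alpha_{i(\beta)}|\ge|\beta|>|\alpha_j|$, so
$p_{j,i(\beta)}\ge2$. Thus $p_{j,i(\beta)}=r_\beta$ in every case.

If $|T|=2$, then $j$ and the two vertices $i(\beta)$ span a proper subdiagram
that is not of finite type, which is impossible. Hence $j$ is a branch vertex.
Either the $i(\beta)$ are all of its neighbours, or the diagram is $D_4^{(1)}$
and $p_j=1$. In both cases \eqref{eq:star} implies \eqref{eq:forked}.

\smallskip
\emph{Step 2: $\alpha$ is arbitrary.}
Put $x=x_T$. By Step~1 we may assume that all labels of $x$ are at least $-1$.
Write $\alpha^\vee=\sum_jc_j\alpha_j^\vee$ and set
\[
 \Gamma=\{j:c_j>0,\ x_j=-1\}.
\]
Since $\sum_jc_jx_j\le-2$, we have $\sum_{j\in\Gamma}c_j\ge2$. For
$j\in\Gamma$ some atom pairs negatively with $\alpha_j^\vee$, so $\mu_j\ge1$.
Hence $n\ge2$, and \eqref{eq:star} gives $\sum r_\beta\ge4$.

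We are thus in one of the last three cases of Lemma~\ref{lem:star}, and $n=2$.
It follows that $\sum_{j\in\Gamma}c_j=2$, that $\mu_j=1$ on $\Gamma$, and that
every $j$ with $c_j>0$ and $\mu_j>0$ lies in $\Gamma$. Moreover
$2\alpha+\sum\beta$ has full support, so $c_j>0$ at every vertex outside the
blocks of $T$.

Let $j$ be adjacent to the block of some $\beta\in T$ without lying in it. Each
block has such a vertex. By orthogonality $j$ lies in no block of $T$, and
$\mu_j\ge-\langle\beta,\alpha_j^\vee\rangle\ge1$. Therefore $j\in\Gamma$,
$\mu_j=1$ and $\langle\beta,\alpha_j^\vee\rangle=-1$. As $x_j=-1$, the vertex
$j$ is adjacent to exactly two blocks of $T$. There are at most two such
vertices $j$, because $|\Gamma|\le2$.

Suppose that the diagram of $T\cup\{\alpha\}$ is $D_4^{(1)}$. There are four
blocks, so there are exactly two such vertices, and each block is adjacent to
only one of them. Let $j$ be one of the two. If $j$ had just two neighbours,
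then $j$ and its two blocks would form a connected component of $I$. So $j$ is a
branch vertex with $\mu_j=1$. Since $|I|\ge6$, the type is not $A_5^{(2)}$, and
$\mu$ is forked.

In the other two cases some $\beta\in T$ has $|\beta|^2=2|\alpha|^2$. Let $j$ be
adjacent to its block. From $\langle\beta,\alpha_j^\vee\rangle=-1$ we get
$|\alpha_j|\ge|\beta|$. Now $c_j$ is $|\alpha_j|^2/|\alpha|^2$ times the
coefficient of $\alpha_j$ in $\alpha$, so $c_j\ge2$. Hence $\Gamma=\{j\}$ and
$|T|=2$, and both atoms are longer than $\alpha$. Some simple root has the
length of $\alpha$. Its vertex is not $j$, and by Lemma~\ref{lem:atoms}(i) it
lies in neither block. Since $I$ is connected, $j$ must have a third neighbour.
An affine diagram with a branch vertex has at most two root lengths, and
$\alpha_j$ is long, so $p_j=1=\mu_j$. Again $\mu$ is forked.
\end{proof}

\section{Atomic positivity and a Koszul model}\label{sec:koszul}

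Fix a dominant $\lambda$ and put $V=V(\lambda)$. Let
$\n=\bigoplus_{\alpha\in\Phi^+}\mathfrak g_\alpha$, let $\n^*$ be its restricted
dual, and let $R=S(\n^*)$. For $x\in\lambda+Q$ define
\[
 H^p(x)=H^p(\n,V\otimes R)_x .
\]
This is the cohomology of the weight-$x$ part of the cochain complex
$V\otimes R\otimes\bigwedge\n^*$. That part is finite-dimensional, and it is
zero unless $x\le\lambda$. We grade it by degree in $R$ and write $\dim_q$ for
graded dimension. The definition of $m_q$ gives
$\sum_p(-1)^p\dim_qH^p(x)=m_q(x,\lambda)$.

\begin{theorem}[{Slofstra \cite[Theorem~2.3]{Slo}}]\label{thm:slofstra}
If $x$ is a dominant weight of $V$, then $H^p(x)=0$ for $p>0$. The space
$H^0(x)$ is the associated graded space of $V_x$ for the Brylinski filtration
defined by a principal Heisenberg subalgebra.
\end{theorem}

Let $z_i\in\n^*$ be the coordinate dual to $\mathfrak g_{\alpha_i}$. It is
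$\n$-invariant and has weight $-\alpha_i$. For $\beta=\sum_ib_i\alpha_i\ge0$ put
$z^\beta=\prod_iz_i^{b_i}$. Multiplication by $z^\beta$ maps $H^p(x+\beta)$ to
$H^p(x)$ and raises the degree by $\hgt\beta$. It is injective on $H^0$, since
it is injective on $V\otimes R$. In particular
\begin{equation}\label{eq:monotone}
 m(\eta,\lambda)\le m(\mu,\lambda)\qquad\text{for dominant }\mu\le\eta .
\end{equation}

\begin{lemma}\label{lem:coh}
For every $x\in\lambda+Q$,
\[
 \dim_qH^0(x)=q^{\hgt(\widehat x-x)}\,m_q(\widehat x,\lambda).
\]
If $x$ is tame, then $H^p(x)=0$ for $p>0$.
\end{lemma}

\begin{proof}
For dominant $x$ this follows from Theorem~\ref{thm:slofstra} when
$x\le\lambda$, and it is trivial otherwise. It remains to examine one step.
Suppose $x_i<0$. We claim that $z_i:H^p(x+\alpha_i)\to H^p(x)$ is bijective for
$p=0$, and for all $p$ when $x_i=-1$.

Let $\mathfrak u\subset\n$ be the ideal spanned by the root spaces other than
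$\mathfrak g_{\alpha_i}$. Then $R/z_iR=S(\mathfrak u^*)$. The subalgebra
$\mathfrak{sl}_2(\alpha_i)$ normalizes $\mathfrak u$ and acts locally finitely
on $\mathfrak u^*$ and on $V$. So it acts locally finitely on
$M^p=H^p(\mathfrak u,V\otimes S(\mathfrak u^*))$. As $\mathfrak u$ has
codimension one in $\n$, there is an exact sequence
\[
 M^{p-1}_x\xrightarrow{\,e_i\,}M^{p-1}_{x+\alpha_i}\longrightarrow
 H^p(\n,V\otimes R/z_iR)_x\longrightarrow
 M^p_x\xrightarrow{\,e_i\,}M^p_{x+\alpha_i},
\]
where $e_i$ is the Chevalley generator. The maps $e_i$ are injective since
$x_i<0$, and they are bijective if $x_i=-1$. The middle term therefore vanishes
for $p=0$, and it vanishes for all $p$ if $x_i=-1$. The claim now follows from
the long exact sequence of $0\to R\xrightarrow{z_i}R\to R/z_iR\to0$.
\end{proof}

\begin{theorem}\label{thm:positive}
Let $\mu\le\lambda$ be dominant. Suppose that $x_S$ is tame whenever $|S|\ge3$
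and $x_S\le\lambda$. Then
\begin{equation}\label{eq:model}
 a_q(\mu,\lambda)=\dim_q\Bigl(H^0(\mu)\Big/
   \sum_{\beta\in\A_\mu}z^\beta H^0(\mu+\beta)\Bigr).
\end{equation}
In particular, if $\mu$ is not forked, then $a_q(\mu,\lambda)\in\N[q]$ for every
$\lambda$.
\end{theorem}

\begin{proof}
The monomials $z^\beta$, $\beta\in\A_\mu$, involve disjoint sets of variables.
They form a regular sequence of $\n$-invariant elements, so their Koszul complex
resolves $\overline R=R/(z^\beta:\beta\in\A_\mu)$. Tensor it with $V$ and take
$\n$-cochains of weight $\mu$. The resulting finite-dimensional double complex
has a spectral sequence
\[
 E_1^{-j,p}=\bigoplus_{|S|=j}H^p(x_S)\ \Longrightarrow\
 H^{p-j}(\n,V\otimes\overline R)_\mu .
\]
The abutment is zero in negative degrees. Hence $E_\infty^{-j,0}=0$ for
$j\ge1$.

Fix $j\ge1$ and $r\ge2$. The differential $d_r$ leaving position $(-j,0)$ is
zero, because its target lies below the row $p=0$. The differential arriving
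there starts from a subquotient of
\[
 \bigoplus_{|S|=j+r}H^{r-1}(x_S).
\]
Here $|S|\ge3$ and $r-1\ge1$, so this space is zero by the hypothesis and
Lemma~\ref{lem:coh}. Therefore $E_2^{-j,0}=0$ for all $j\ge1$. In other words,
the row
\[
 \cdots\longrightarrow\bigoplus_{|S|=2}H^0(x_S)\longrightarrow
 \bigoplus_{|S|=1}H^0(x_S)\longrightarrow H^0(\mu)
\]
is a resolution of the quotient in \eqref{eq:model}.

The summand indexed by $S$ is shifted in degree by $\hgt(x_S-\mu)$. By
Lemma~\ref{lem:coh}, the graded Euler characteristic of the row is the
right-hand side of \eqref{eq:crown}. This proves \eqref{eq:model}. The last
assertion follows from Proposition~\ref{prop:tame}.
\end{proof}

\begin{remark}
No condition is imposed on pairs of atoms, and this is needed. In $C_2^{(1)}$
with $\mu_1=2$, both $\alpha_0$ and $\alpha_2$ are atoms, and
$\mu+\alpha_0+\alpha_2$ has the label $-2$. Every dominant weight of $C_2^{(1)}$
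is nevertheless $q$-atomic.
\end{remark}

The theorem contains the positivity theorem of \cite{HS} in graded form. It also
confirms the expectation, stated there, that negativity requires the label $1$
at the trivalent vertex.

\begin{corollary}\label{cor:finite}
For an irreducible finite root system, $a_q(\mu,\lambda)\in\N[q]$ unless the
diagram has a trivalent vertex $c$ and $\mu_c=1$.
\end{corollary}

\begin{proof}
Realize the diagram as $J=I\setminus\{0\}$ in an untwisted affine diagram. Give
$\lambda$ a positive label at $0$, and extend $\mu$ so that $\lambda-\mu$ is
unchanged. The interval $[\mu,\lambda]$ is unchanged. So are the polynomials
$m_q$ on it, since only the Weyl group of $J$ contributes to them in the
Weyl--Kac formula.

Suppose that $x_S\le\lambda$ is not tame and $|S|\ge3$. By the first paragraph
of the proof of Proposition~\ref{prop:tame}, $|I|\ge4$. By
Lemma~\ref{lem:cutoff}, the situation of Lemma~\ref{lem:star} occurs with all
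roots supported on $J$. The diagram of $T\cup\{\alpha\}$ is then $D_4$. The
first paragraph of Step~2 in the same proof shows that $\alpha$ can be taken
simple. Step~1 then gives a vertex of $J$ with three neighbours in $J$ at which
$\mu$ has label $1$.
\end{proof}

\section{The sign along a null-root string}\label{sec:sign}

For dominant $\mu$ define
\begin{equation}\label{eq:G}
 G_\mu(t)=\sum_{S\subseteq\A_\mu}(-1)^{|S|}
   \exp\bigl(-t\,(N(\widehat{x_S})-N(\mu))\bigr).
\end{equation}
If $\beta>0$, then $N(\mu+\beta)-N(\mu)=(\mu,\beta)+N(\beta)$ is positive.
Indeed, both terms are nonnegative, and the second vanishes only for multiples
of $\delta$, when the first is positive. Thus $G_\mu(t)\to1$ as $t\to\infty$,
and $G_\mu$ is not identically zero. Write
\[
 G_\mu(t)=\gamma_\mu t^{e_\mu}+O(t^{e_\mu+1})\quad(t\to0),
 \qquad\gamma_\mu\ne0 .
\]
The function $G_\mu$ depends only on the labels of $\mu$.

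Fix a dominant $\lambda$ of level $k$. For dominant $\eta\in\lambda+Q$ put
\[
 f_\eta(s)=\sum_{n\in\Z}m(\eta-n\delta,\lambda)\,e^{-ns}
 \qquad(\operatorname{Re}s>0).
\]
We use the theorem of Kac and Peterson on string functions \cite[\S4.4]{KP}; see
also \cite[Chapters~12 and~13]{Kac}. It provides a real number $h$, depending
only on $\lambda$, such that each function
\[
 c_\eta=e^{s(N(\eta)/k-h)}f_\eta(s),\qquad s=-2\pi i\tau,
\]
is a modular form in $\tau$ of weight $-\ell/2$ for a congruence subgroup, with
a multiplier system. It is holomorphic on the upper half-plane and may have
poles at the cusps.

\begin{lemma}\label{lem:strings}
There are $b,r>0$, depending only on $\lambda$, with the following property. For
each dominant $\eta\in\lambda+Q$ there is $\varepsilon>0$ such that
\begin{align}
 f_\eta(s)&=b\,s^{\ell/2}e^{r/s}e^{s(h-N(\eta)/k)}
   \bigl(1+O(e^{-\varepsilon/|s|})\bigr)
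   &&(s\to0,\ |\operatorname{Im}s|\le\operatorname{Re}s),\label{eq:major}\\
 f_\eta(t+i\theta)&=O\bigl(e^{(r-\varepsilon)/t}\bigr)
   &&(t\to0^+,\ t\le|\theta|\le\pi).\label{eq:minor}
\end{align}
\end{lemma}

\begin{proof}
The Fourier expansion of $c_\eta$ at the cusp $0$ gives \eqref{eq:major} with
constants $b_\eta\ne0$ and $r_\eta\in\mathbb R$ that may depend on $\eta$. Let
$\eta'\in\lambda+Q$ be another dominant weight. For large $n$ we have
$\eta-n\delta\le\eta'$ and $\eta'-n\delta\le\eta$. So \eqref{eq:monotone} gives
\[
 e^{-nt}f_\eta(t)\le f_{\eta'}(t)\le e^{nt}f_\eta(t)\qquad(t>0).
\]
Hence $f_{\eta'}(t)/f_\eta(t)\to1$ as $t\to0^+$, and the two constants do not
depend on $\eta$. They are positive because $f_\eta(t)\to+\infty$.

For each $n\ge1$ choose a dual pair of root vectors in
$\mathfrak g_{\pm n\delta}$. Together with the centre they span a Heisenberg
algebra, which acts on $\bigoplus_nV(\lambda)_{\eta-n\delta}$ with nonzero
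central character. This space is free over the negative half
\cite[Lemma~9.13]{Kac}. Consequently $f_\eta(s)=P(w)\Omega(w)$, where
$w=e^{-s}$, $P(w)=\prod_{n\ge1}(1-w^n)^{-1}$, and $\Omega$ has nonnegative
coefficients.

Use $\log P(w)=\sum_{j\ge1}w^j/(j(1-w^j))$, and bound each term with $j\ge2$ in
absolute value by its value at $|w|$. For $s=t+i\theta$ this gives
\[
 \frac{|f_\eta(s)|}{f_\eta(t)}\le\frac{|P(w)|}{P(|w|)}
 \le\exp\Bigl(-\frac{|w|}{1-|w|}+\frac{|w|}{|1-w|}\Bigr).
\]
When $t\le|\theta|\le\pi$ we have
$|1-w|^2\ge(1-|w|)^2+4|w|\sin^2(t/2)\sim2t^2$, while $1-|w|\sim t$. The exponent
is therefore at most $-1/(4t)$ for small $t$, and \eqref{eq:minor} follows.
\end{proof}

\begin{theorem}\label{thm:sign}
Let $\lambda$ be dominant of level $k$, let $r$ be as in
Lemma~\ref{lem:strings}, and let $\mu\in\lambda+Q$ be dominant. Then
\[
 \frac{a(\mu-n\delta,\lambda)}{m(\mu-n\delta,\lambda)}\sim
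 \gamma_\mu\Bigl(\frac1k\sqrt{\frac rn}\Bigr)^{e_\mu}\qquad(n\to\infty).
\]
Consequently, at each level and up to simultaneous translation by multiples of
$\delta$, all but finitely many dominant pairs $\mu\le\lambda$ satisfy
\[
 \operatorname{sgn}a(\mu,\lambda)=\operatorname{sgn}\gamma_\mu .
\]
\end{theorem}

\begin{proof}
Translation by $\delta$ preserves the atoms and commutes with stabilization. So
\eqref{eq:crown} at $q=1$ gives
\[
 A(s):=\sum_{n\in\Z}a(\mu-n\delta,\lambda)e^{-ns}
  =\sum_{S\subseteq\A_\mu}(-1)^{|S|}f_{\widehat{x_S}}(s).
\]
Thus $A$ satisfies \eqref{eq:minor}. In the sector of \eqref{eq:major},
\begin{align*}
 A(s)&=b\,s^{\ell/2}e^{r/s}e^{s(h-N(\mu)/k)}
   \bigl(G_\mu(s/k)+O(e^{-\varepsilon/|s|})\bigr)\\
 &=b\gamma_\mu k^{-e_\mu}\,s^{\ell/2+e_\mu}e^{r/s}\bigl(1+O(|s|)\bigr).
\end{align*}

We extract coefficients by Wright's form of the circle method \cite{Wri}.
Suppose that $F(s)=\sum_nF_ne^{-ns}$ satisfies \eqref{eq:minor} and equals
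$Cs^ue^{r/s}(1+O(|s|))$ in the sector, with $C\ne0$. Put $t=\sqrt{r/n}$, so that
$nt=r/t$, and write
\[
 F_n=\frac1{2\pi}\int_{-\pi}^{\pi}F(t+i\theta)\,e^{n(t+i\theta)}\,d\theta .
\]
The range $|\theta|\ge t$ contributes $O(e^{(2r-\varepsilon)/t})$. For
$s=t+i\theta$ with $|\theta|\le t$,
\[
 \frac rs+ns=\frac{2r}t-\frac{r\theta^2}{t^2s},\qquad
 \operatorname{Re}\frac1s\ge\frac1{2t}.
\]
Substituting $\theta=t^{3/2}v$ and using dominated convergence, we obtain
\[
 F_n\sim\frac{C}{2\sqrt{\pi r}}\;t^{u+3/2}e^{2r/t}.
\]
Apply this to $A$ and to $f_\mu$, and divide.

For the last assertion, note that each level has only finitely many dominant
weights modulo $\mathbb R\delta$. Moreover $\gamma_{\mu-n\delta}=\gamma_\mu$,
and the condition $\mu-n\delta\le\lambda$ bounds $n$ from below.
\end{proof}

\section{Forks and the threshold level}\label{sec:forks}

The linear term of $G_\mu$ is enough to produce negative atomic numbers. Suppose
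that $|\A_\mu|\ge3$. The function $S\mapsto N(x_S)$ has degree at most two in
the indicator variables of $S$, so its alternating sum is zero. Hence
\begin{equation}\label{eq:linear}
 G_\mu(0)=0,\qquad G_\mu'(0)=\sum_{S\subseteq\A_\mu}(-1)^{|S|}d(x_S).
\end{equation}

\begin{proposition}\label{prop:negative}
Let $c$ be a branch vertex. The class of $p_c\omega_c$, and every class of level
$k>k_0$, contains a dominant weight $\mu$ with $G_\mu(0)=0$ and $G_\mu'(0)<0$.
In particular $\gamma_\mu<0$.
\end{proposition}

\begin{proof}
By symmetry we may take $c=2$ in type $D_n^{(1)}$. For the class of
$p_c\omega_c$ take $\mu=p_c\omega_c$. For $k>k_0$ take
\[
 \mu=p_c\omega_c+(k-k_0-1)\omega_0+\omega_s ,
\]
where $s=0$ or $s$ is a minuscule vertex of the finite diagram
$I\setminus\{0\}$. In the branched types each such $\omega_s$ has level one, and
these choices reach every class of level $k$. The vertices $0$ and $s$ are
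leaves of the affine diagram. So, apart from $c$, the weight $\mu$ has nonzero
labels on at most two leaves.

\smallskip
\emph{The atoms.}
To each neighbour $i$ of $c$ we attach a subdiagram $K_i$. If $i$ is a leaf, put
$K_i=\{i\}$. In $B_n^{(1)}$ put $K_3=\{3,\dots,n\}$. In the remaining cases
$\mu_i=0$, and we let $K_i$ be the connected component of $\{j:\mu_j=0\}$ that
contains $i$.

Let $\beta_i$ be the highest short root of $K_i$. In each case its coefficient
is $1$ at every vertex of $K_i$ that has a neighbour outside $K_i$. Thus
$\langle\beta_i,\alpha_c^\vee\rangle=-p_{ci}$, and $\beta_i$ pairs to $-1$ with
any adjacent leaf outside $K_i$. Such a leaf has a positive label. Hence
$\mu+\beta_i$ is dominant, and $\beta_i$ is an atom by
Lemma~\ref{lem:atoms}(ii).

The vertices outside these blocks are $c$ and possibly some leaves not adjacent
to $c$. No two of them are adjacent, so any further atom would be a simple root.
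But each of them has a neighbour with label $0$. There are thus no further
atoms.

\smallskip
\emph{Types other than $D_4^{(1)}$ and $B_n^{(1)}$.}
There are three atoms, and at least two of them have minimal length. By
Corollary~\ref{cor:pairs}, $d(x_S)=0$ for $|S|\le2$. For $S=\A_\mu$ the label of
$x_S$ at $c$ is $p_c-\sum_ip_{ci}=-2$, so $d(x_S)>0$. By \eqref{eq:linear},
$G_\mu'(0)<0$.

\smallskip
\emph{Type $D_4^{(1)}$.}
The atoms are the simple roots at the four leaves, and all pairs are tame. For
$|S|=3$ the central label is $-2$, and the step at $c$ lowers $N$ by $1$. The
new weight is either dominant or has the label $-1$ at the fourth leaf. In the
second case, steps at that leaf and then at $c$, both at the label $-1$, make it
dominant. So $d(x_S)=1$. For $|S|=4$, two steps at $c$, at the labels $-3$ and
$-1$, reach a dominant weight. So $d(x_S)=2$, and $G_\mu'(0)=-4+2<0$.

\smallskip
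\emph{Type $B_n^{(1)}$.}
Use the usual orthonormal coordinates for the finite part of a weight. The atoms
are
\[
 \alpha_0=\delta-\epsilon_1-\epsilon_2,\qquad
 \alpha_1=\epsilon_1-\epsilon_2,\qquad \epsilon_3 .
\]
Pairs containing the short root $\epsilon_3$ are tame. So
$G_\mu'(0)=d(x)-d(x+\epsilon_3)$, where $x=\mu+\alpha_0+\alpha_1$.

If $\mu_n=0$, the finite parts of $x$ and $x+\epsilon_3$ are $(1,-1,0,\dots,0)$
and $(1,-1,1,0,\dots,0)$. Both stabilize to $(1,0,\dots,0)$, by steps at
vertices other than $0$. Hence $G_\mu'(0)=\frac12-1<0$.

If $\mu_n=1$, the finite part of $x$ is
$(\frac32,-\frac12,\frac12,\dots,\frac12)$. The steps at $2,3,\dots,n$ are all
taken at the label $-1$ and end at a dominant weight, so $d(x)=0$. The weight
$x+\epsilon_3$ has the label $-2$ at $c$, so $d(x+\epsilon_3)>0$. Again
$G_\mu'(0)<0$.
\end{proof}

\begin{theorem}\label{thm:class}
Let $\lambda$ be a dominant weight of level $k$ for an affine Kac--Moody
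algebra. The following are equivalent.
\begin{enumerate}
\item[(i)] $\lambda$ is $q$-atomic.
\item[(ii)] $\lambda$ is atomic.
\item[(iii)] Only finitely many of the numbers $a(\mu,\lambda)$ are negative.
\item[(iv)] The diagram has no branch vertex; or $k<k_0$; or $k=k_0$ and the
class of $\lambda$ does not contain $p_c\omega_c$ for any branch vertex $c$.
\item[(v)] The class of $\lambda$ contains no forked weight.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear.

If (iv) fails, Proposition~\ref{prop:negative} gives a dominant $\mu$ in the
class of $\lambda$ with $\gamma_\mu<0$. After translating by a real multiple of
$\delta$ we may assume that $\mu\in\lambda+Q$. By Theorem~\ref{thm:sign},
$a(\mu-n\delta,\lambda)<0$ for all large $n$. Thus (iii)$\Rightarrow$(iv).

A forked weight has $\mu_c\ge p_c$ at some branch vertex. Its level is therefore
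at least $k_0$, with equality only if $\mu\in p_c\omega_c+\mathbb R\delta$. Thus
(iv)$\Rightarrow$(v). Finally, (v)$\Rightarrow$(i) is
Theorem~\ref{thm:positive}.
\end{proof}

\begin{corollary}
All dominant weights of an affine Kac--Moody algebra are atomic if and only if
its Dynkin diagram is a path or a cycle, that is, if and only if its type is
listed in \eqref{eq:list}. The same holds with ``$q$-atomic'' in place of
``atomic''.
\end{corollary}

\begin{example}
Negativity can begin close to the highest weight. In $D_4^{(1)}$ take
$\lambda=2\omega_0$ and $\mu=\lambda-\alpha_0-\delta$, which has the labels of
$\omega_2$. Here $\widehat{x_S}=\mu+\delta$ whenever $|S|\ge2$. Let
$\mathring{\mathfrak g}=\mathfrak{so}_8$. The pieces of $V(\lambda)$ of depth
one and two are $\mathring{\mathfrak g}$ and
$\mathring{\mathfrak g}\oplus S^2\mathring{\mathfrak g}$. The multiplicities at
$\mu$, at $\mu+\alpha_0$, at $\mu+\alpha_i$ for each of the other three leaves,
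and at $\mu+\delta$ are therefore $9$, $4$, $3$ and $1$. So
\[
 a(\mu,\lambda)=9-4-3\cdot3+3\cdot1=-1 .
\]
\end{example}

A forked weight need not have $\gamma_\mu<0$. The last example shows that the
sign depends on the ends of the arms.

\begin{example}\label{ex:E6}
In $E_6^{(1)}$, let $\mu$ have the label $1$ at the centre $c$, labels
$u_1,u_2,u_3\ge2$ at its neighbours, and labels $y_1,y_2,y_3\ge1$ at the
corresponding leaves. All seven simple roots are atoms, and we regard $S$ as a
set of vertices. Then $N(x_S)-N(\mu)$ equals $\sum_{j\in S}(\mu_j+1)$ minus the
number of edges inside $S$.

Only the central label of $x_S$ can be negative, and one step at $c$ then
reaches a dominant weight. So $d(x_S)=1$ if $S$ contains the three neighbours of
$c$ but not $c$, and $d(x_S)=0$ otherwise. Put $w=e^{-t}$ and
\[
 F(u,y)=1-w^{y+1}-w^{u+1}(1-w^y)=t+(uy-\tfrac12)t^2+O(t^3).
\]
Summing \eqref{eq:G} arm by arm gives
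\begin{align*}
 G_\mu(t)&=\prod_{i=1}^3F(u_i,y_i)-w^2\prod_{i=1}^3F(u_i-1,y_i)
   -(w^{-1}-1)\prod_{i=1}^3w^{u_i+1}(1-w^{y_i})\\
 &=(2+y_1+y_2+y_3-y_1y_2y_3)\,t^4+O(t^5).
\end{align*}
Fix the $u_i$. The choices $y=(1,1,7)$ and $y=(3,3,3)$ give weights in the same
class, with the same atoms and the same labels on the $D_4$ neighbourhood of
$c$. The values of $\gamma_\mu$ are $4$ and $-16$. Thus, in every module of that
class, the atomic numbers are eventually positive along the first string and
eventually negative along the second.
\end{example}

Two problems remain open.

\begin{question}
Theorem~\ref{thm:sign} does not locate the finitely many exceptional pairs at a
given level. Is there an explicit bound, in terms of the level and the rank, for
their depth below the highest weight?
\end{question}

\begin{question}
Let $\mathfrak g$ be a symmetrizable Kac--Moody algebra of indefinite type whose
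diagram is a path or a cycle. Is every dominant weight with finite stabilizer
$q$-atomic? The proof above uses the affine hypothesis both in
Lemma~\ref{lem:star} and in Theorem~\ref{thm:slofstra}.
\end{question}

\end{document}
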